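\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cf}{cf}

\title[Barrelled countable enlargements]{Barrelled spaces with no barrelled countable enlargements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46A08; Secondary 46A20, 46A11, 03E75}
\keywords{Barrelled space, countable enlargement, BCE problem, quasibarrelled space, $G_\delta$-dense, property $\sharp$, SCH}

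\begin{document}

\begin{abstract}
The barrelled countable enlargement problem of Robertson, Tweddle and Yeomans asks whether the dual of a barrelled space $E$ with $E'\neq E^*$ can always be enlarged by $\aleph_0$ dimensions without losing barrelledness. We show that the answer is negative as soon as one infinite cardinal $\kappa$ satisfies $\kappa^\omega=\kappa$ and $2^\kappa=\kappa^+$.

Counterexamples therefore exist under the Singular Cardinal Hypothesis (SCH), and also if there is a strongly compact cardinal. A positive answer is not provable in ZFC, and would imply that some inner model has a measurable cardinal.

Our spaces have the linear version of property $\sharp$: every linear form on a subspace of countable dimension has a continuous extension. It follows that they are Montel spaces and have no quasibarrelled countable enlargements either.
\end{abstract}

\maketitle

\section{Introduction}

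A locally convex space $E$ is barrelled if every pointwise bounded subset of its dual $E'$ is equicontinuous. This property withstands a number of small changes. It passes to subspaces of countable codimension, by a theorem of Saxon and Levin \cite{SL} and Valdivia \cite{Val}, and it is preserved when finitely many linear forms are adjoined to $E'$.

Around 1980, Robertson, Tweddle and Yeomans \cite{RY,TY,RTY} studied the effect of adjoining a whole sequence of forms. A \emph{countable enlargement} of $E$ is the Mackey topology $\mu(E,E'+M)$, where $M$ is an $\aleph_0$-dimensional subspace of the algebraic dual $E^*$ and $M\cap E'=\{0\}$. If this topology is barrelled, one says that $M$ defines a \emph{barrelled countable enlargement}, or BCE. Not every $M$ does so, and the difficulty is to find one that does.

Such an $M$ has been found in many cases. It exists if the barrelled space $E$ has a dense barrelled subspace of codimension at least $\cc$ \cite{RTY}, and Saxon and S\'anchez Ruiz lowered $\cc$ to the bounding number $\bb$ \cite{SS95,SS96}. Among barrelled spaces with $E'\neq E^*$, BCEs exist for (LF)-spaces \cite{SR}, for metrizable spaces (see \cite{SS96,Sax}), for ultrabornological spaces \cite{TS} and, under the Continuum Hypothesis, for separable spaces \cite{SR}. The early theory is presented in \cite[Section 4.5]{PB}. The general case is known as the BCE problem, and it is the first of the two questions addressed here.

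\begin{question}[\cite{RY,RTY}]\label{Qbce}
Does every barrelled space $E$ with $E'\neq E^*$ have a barrelled countable enlargement?
\end{question}

\begin{question}[cf.\ \cite{TS}]\label{Qqce}
Does every quasibarrelled space $E$ with $E'\neq E^*$ have a quasibarrelled countable enlargement?
\end{question}

Tweddle and Saxon \cite{TS} answered Question \ref{Qqce} affirmatively for bornological spaces and for quasibarrelled spaces that are not barrelled. As far as we know, no counterexample to either question has been given under any set-theoretic hypothesis.

We answer both questions in the negative, assuming that some infinite cardinal $\kappa=\kappa^\omega$ satisfies $2^\kappa=\kappa^+$. In particular, neither question has a positive answer provable in ZFC. The assumption follows from the Singular Cardinal Hypothesis (SCH), and its failure has large cardinal strength. We have not been able to remove it, so our counterexamples are not obtained in ZFC alone. Question \ref{Qbce} is treated in Section 4, and Question \ref{Qqce} in Section 5.

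The outcome is the opposite of what happens for groups, where every nonmetrizable pseudocompact Abelian group has a strictly finer pseudocompact group topology. This is a theorem of Comfort and van Mill \cite{CvM}.

Our method nevertheless comes from pseudocompact groups, namely from the construction of Galindo and Macario \cite{GM}. They rely on a duality due to Hern\'andez and Macario \cite{HM}, which turns pseudocompactness into a condition on countable sets of characters, called property $\sharp$. To obtain it, they reserve a set of coordinates for each countable subfamily of a given family of characters, and overwrite the characters there \cite[Lemma 3.1 and Proposition 3.3]{GM}. The original values are kept on other coordinates, and this secures property $\sharp$ on the other side of the duality.

We overwrite sequences of linear forms in the same way. The new point is that \emph{at each coordinate, only one term of the sequence needs to be changed}. The difference between the old and the new sequence is then pointwise bounded. Once the new sequence has been placed in the dual, the old one can never be adjoined to it. We do this for all candidate sequences in turn, in a diagonalization of length $\kappa^+$ of the kind that goes back to Sierpi\'nski. The overwritten values keep the space barrelled at the limit steps.

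\subsection*{On notation and conventions}
The scalar field $\K$ is $\mathbb{R}$ or $\mathbb{C}$, and locally convex spaces are Hausdorff. Dimension always means Hamel dimension. We write $\la S\ra$ for the linear span of $S$, and $\K^{(J)}$ for the space of finitely supported functions $J\to\K$. If $I$ is a basis of $E$, we identify $E^*$ with $\K^I$.

A subset of $E^*$ is called \emph{bounded} if it is bounded at every point of $E$. The space $E^*$ carries the topology of pointwise convergence. We use the following standard facts about a barrelled space $E$, see \cite{PB}.
\begin{itemize}
\item The topology of $E$ is $\mu(E,E')$.
\item $E'$ is sequentially closed in $E^*$ (the Banach--Steinhaus theorem).
\item The closed absolutely convex hull in $E^*$ of a bounded subset of $E'$ is a compact subset of $E'$. It is therefore the unit ball of a complete norm on its span.
\end{itemize}

If $E'\subseteq H\subseteq E^*$, where $E'$ is the dual of $(E,\tau)$ and $H$ is a subspace, then $\tau_H$ denotes the supremum of $\tau$ and the weak topology $\sigma(E,H)$. By the Hahn--Banach theorem, the dual of $(E,\tau_H)$ is $H$.

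The letter $\kappa$ always denotes an infinite cardinal. Note that $\kappa^\omega=\kappa$ implies $\kappa\geq\cc$. The cardinal $\bb$ is the least size of a subset of $\omega^\omega$ that is not eventually dominated by a single function. SCH is the statement that $\kappa^{\cf\kappa}=\kappa^+$ whenever $2^{\cf\kappa}<\kappa$.

\section{The dual side of barrelled enlargements}

All our work will be done inside $E^*$. We begin by describing the enlargements of $E'$ that we shall use.

\begin{definition}
Let $H\subseteq H_1$ be subspaces of $E^*$. We say that $H_1$ is \emph{thin over} $H$ if every bounded subset of $H_1$ is contained in $H+L$ for some finite-dimensional subspace $L$ of $H_1$.
\end{definition}

Equivalently, no bounded sequence in $H_1$ is linearly independent modulo $H$. If $H_1$ is thin over $H$, then so is every subspace between $H$ and $H_1$.

The next lemma and theorem are essentially contained in \cite{RY,TY,RTY}. We prove them to keep the paper self-contained.

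\begin{lemma}\label{thin}
Let $(E,\tau)$ be a barrelled space.
\begin{enumerate}
\item If $L\subseteq E^*$ is finite-dimensional and $L\cap E'=\{0\}$, then every bounded subset of $E'\oplus L$ has bounded projections on $E'$ and on $L$.
\item If $H$ is thin over $E'$, then $(E,\tau_H)$ is barrelled.
\item If $H$ is thin over $E'$ and $H_1$ is thin over $H$, then $H_1$ is thin over $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to consider the projection on $L$. Fix a norm on $L$, and suppose that $(a_k+l_k)_k$ is bounded, with $a_k\in E'$, $l_k\in L$ and $\|l_k\|\to\infty$. We may assume that $l_k/\|l_k\|$ converges to some $l\in L\setminus\{0\}$. Then $-a_k/\|l_k\|\to l$ pointwise. Hence $l\in E'$, a contradiction.

(2) Let $B\subseteq H$ be bounded. Then $B\subseteq E'\oplus L$ for some finite-dimensional $L\subseteq H$. By (1), $B\subseteq B_1+B_2$ with $B_1\subseteq E'$ and $B_2\subseteq L$ bounded. The set $B_1$ is $\tau$-equicontinuous, and $B_2$ lies in the absolutely convex hull of a finite subset of $H$. Thus $B$ is $\tau_H$-equicontinuous.

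(3) A bounded set $B\subseteq H_1$ lies in $H\oplus L$ for some finite-dimensional $L\subseteq H_1$. By (2), we may apply (1) to $(E,\tau_H)$. The projection of $B$ on $H$ is therefore bounded, and so lies in $E'+L_1$ for some finite-dimensional $L_1\subseteq H$. Hence $B\subseteq E'+L_1+L$.
\end{proof}

\begin{theorem}[\cite{TY,RTY}]\label{criterion}
Let $(E,\tau)$ be barrelled, and let $M$ be an $\aleph_0$-dimensional subspace of $E^*$ with $M\cap E'=\{0\}$. Then $M$ defines a BCE if and only if $E'+M$ is thin over $E'$.
\end{theorem}

\begin{proof}
If $E'+M$ is thin over $E'$, then $\tau_{E'+M}$ is barrelled by Lemma \ref{thin}, and hence equals $\mu(E,E'+M)$.

Conversely, suppose that $\mu(E,E'+M)$ is barrelled, and let $B\subseteq E'+M$ be bounded. The closed absolutely convex hull of $B$ spans a Banach space $X\subseteq E'+M$, in which norm convergence implies pointwise convergence. Write $M$ as an increasing union of finite-dimensional subspaces $M_n$. By Lemma \ref{thin}(2), each $E'+M_n$ is the dual of a barrelled space, so it is sequentially closed in $E^*$. The subspaces $X\cap(E'+M_n)$ are thus closed in $X$, and they cover $X$. By Baire's theorem one of them equals $X$, and then $B\subseteq E'+M_n$.
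\end{proof}

We now carry over to vector spaces the property studied in \cite{GM}.

\begin{definition}
A locally convex space $E$ has \emph{property $\sharp$} if every linear form on a subspace of $E$ of countable dimension extends to a continuous linear form on $E$.
\end{definition}

The two lemmas below are the linear counterparts of \cite[Lemma 2.3]{GM} and of the duality theorem of \cite{HM}, respectively.

\begin{lemma}\label{nobounded}
In a space with property $\sharp$, every bounded set is finite-dimensional.
\end{lemma}

\begin{proof}
If $(x_k)_k$ is linearly independent, then some continuous form sends $x_k$ to $k$ for every $k$.
\end{proof}

\begin{lemma}\label{gdelta}
Let $(w_j)_{j\in J}$ be a family in $E^*$ with span $W$. The image of $E$ under $x\mapsto(w_j(x))_j$ is $G_\delta$-dense in $\K^J$ if and only if the family is linearly independent and $(W,\sigma(W,E))$ has property $\sharp$. In that case every bounded subset of $W$ is finite-dimensional.
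\end{lemma}

\begin{proof}
A subset of $\K^J$ is $G_\delta$-dense, that is, it meets every nonempty $G_\delta$-set, exactly when it projects onto every countable subproduct. The continuous forms on $(W,\sigma(W,E))$ are the evaluations at points of $E$. Hence both conditions say that any prescribed values of countably many $w_j$ are attained at a single point of $E$. The last assertion follows from Lemma \ref{nobounded}.
\end{proof}

\section{Prescribing the values of linear forms}

We first make room for the overwriting. In \cite[Lemma 3.1]{GM}, different countable sets of indices receive disjoint sets of coordinates. We shall have more indices than coordinates, so our sets must overlap. They are supplied by a $G_\delta$-dense subset of size $\kappa$ in the product of $2^\kappa$ discrete spaces of size $\kappa$. Its existence is a classical result of Engelking and Kar\l owicz, proved by Hausdorff's method for independent families.

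\begin{lemma}[\cite{EK}]\label{room}
Let $I$ be a set of cardinality $\kappa=\kappa^\omega$. There are functions $\varphi_\xi\colon I\to\kappa$, $\xi<2^\kappa$, such that the set
\[
\{x\in I\colon \varphi_{\xi_k}(x)=\alpha_k\text{ for all }k<\omega\}
\]
is uncountable whenever the ordinals $\xi_k<2^\kappa$ are distinct and $\alpha_k<\kappa$ for all $k$.
\end{lemma}

\begin{proof}
Consider the pairs $(C,p)$, where $C$ is a countable subset of $\kappa$ and $p$ is a function from a countable family of subsets of $C$ into $\kappa$. There are $\kappa^\omega=\kappa$ such pairs, so we may assume that they form $I$. We index the functions by the subsets $X$ of $\kappa$. Put $\varphi_X(C,p)=p(X\cap C)$ if this is defined, and $\varphi_X(C,p)=0$ otherwise.

If the sets $X_k$ are distinct, then the traces $X_k\cap C$ are distinct for some countable $C$, and hence for all of its uncountably many countable supersets. For each such $C$, define $p$ by $p(X_k\cap C)=\alpha_k$. The pair $(C,p)$ belongs to the required set.
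\end{proof}

In the rest of this section, $E$ is a vector space with a basis $I$ of cardinality $\kappa=\kappa^\omega$, and the functions $\varphi_\xi$ are as in Lemma \ref{room}.

\begin{definition}
Let $H\subseteq H_1$ be subspaces of $E^*$ and let $\xi<2^\kappa$. We say that $H_1$ is a \emph{$\xi$-extension} of $H$ if, for every $b\in H_1\setminus H$ and every $t\in\K$, there is $\alpha<\kappa$ such that $b(x)=t$ for all but countably many $x\in\varphi_\xi^{-1}(\alpha)$.
\end{definition}

Every subspace is trivially a $\xi$-extension of itself. The purpose of the definition is to control bounded sets in unions of chains.

\begin{lemma}\label{limit}
Let $\delta\leq 2^\kappa$ be a limit ordinal, and let $(H_\xi)_{\xi\leq\delta}$ be an increasing chain of subspaces of $E^*$ with $H_\eta=\bigcup_{\xi<\eta}H_\xi$ for every limit $\eta\leq\delta$. Suppose that $H_{\xi+1}$ is a $\xi$-extension of $H_\xi$ for every $\xi<\delta$. Then every bounded subset of $H_\delta$ is contained in $H_\xi$ for some $\xi<\delta$.
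\end{lemma}

\begin{proof}
Suppose that $B\subseteq H_\delta$ is contained in no $H_\xi$ with $\xi<\delta$. Every element of $H_\delta\setminus H_0$ enters the chain at a successor step. We can therefore find $\xi_0<\xi_1<\cdots<\delta$ and forms
\[
b_k\in B\cap(H_{\xi_k+1}\setminus H_{\xi_k}),\qquad k<\omega.
\]
For each $k$, choose $\alpha_k<\kappa$ and a countable set $A_k\subseteq I$ such that $b_k(x)=k$ for all $x\in\varphi_{\xi_k}^{-1}(\alpha_k)\setminus A_k$. By Lemma \ref{room}, there is a point
\[
x\in\bigcap_k\varphi_{\xi_k}^{-1}(\alpha_k)\setminus\bigcup_kA_k .
\]
Then $b_k(x)=k$ for every $k$, so $B$ is not bounded.
\end{proof}

The next proposition is the central step. It shows that a very slight change makes an arbitrary sequence generate a $\xi$-extension.

\begin{proposition}\label{overwrite}
Let $H$ be a subspace of $E^*$ with $|H|\leq\kappa$, let $\xi<2^\kappa$, and let $A\subseteq I$ be countable. For every sequence $(f_n)_{n<\nu}$ in $E^*$, where $1\leq\nu\leq\omega$, there is a sequence $(h_n)_{n<\nu}$ in $E^*$ such that:
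\begin{enumerate}
\item $h_n$ and $f_n$ agree on $A$, for every $n<\nu$.
\item The set $\{h_n-f_n\colon n<\nu\}$ is bounded.
\item $H+\la h_n\colon n<\nu\ra$ is a $\xi$-extension of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cc\leq\kappa$, we can write, allowing repetitions,
\[
H\times\bigl(\K^{(\nu)}\setminus\{0\}\bigr)\times\K=\{(a_\alpha,c_\alpha,t_\alpha)\colon\alpha<\kappa\}.
\]
For each $\alpha$, fix $n_\alpha<\nu$ with $c_\alpha(n_\alpha)\neq0$.

We define the forms $h_n$ on the basis $I$. For $x\in A$, put $h_n(x)=f_n(x)$ for all $n$. For $x\in I\setminus A$, let $\alpha=\varphi_\xi(x)$. Put $h_n(x)=f_n(x)$ for $n\neq n_\alpha$, and let $h_{n_\alpha}(x)$ be the unique scalar for which
\begin{equation}\label{eq:value}
a_\alpha(x)+\sum_{n<\nu}c_\alpha(n)h_n(x)=t_\alpha .
\end{equation}

Statement (1) is clear. At each $x\in I$, at most one of the forms $h_n-f_n$ is nonzero. Hence only finitely many of them are nonzero at each point of $E$, which gives (2).

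To prove (3), let $b\in H+\la h_n\colon n<\nu\ra$ with $b\notin H$, and let $t\in\K$. Then $b=a+\sum_nc(n)h_n$ for some $a\in H$ and $c\neq0$. Choose $\alpha$ with $(a_\alpha,c_\alpha,t_\alpha)=(a,c,t)$. By \eqref{eq:value}, $b(x)=t$ for every $x\in\varphi_\xi^{-1}(\alpha)\setminus A$.
\end{proof}

It remains to check that a change of this kind preserves thinness.

\begin{lemma}\label{perturb}
Let $H_0\subseteq H$ be subspaces of $E^*$, and let $(f_n)_{n<\omega}$ be linearly independent modulo $H$. Suppose that $H+\la f_n\colon n<\omega\ra$ is thin over $H_0$. If $\{h_n-f_n\colon n<\omega\}$ is bounded, then $H+\la h_n\colon n<\omega\ra$ is also thin over $H_0$.
\end{lemma}

\begin{proof}
Suppose that there is a bounded sequence
\[
b_k=a_k+\sum_nc_k(n)h_n,\qquad a_k\in H,\quad c_k\in\K^{(\omega)},
\]
which is linearly independent modulo $H_0$. After multiplying each $b_k$ by a number in $(0,1]$, we may assume that $\sum_n|c_k(n)|\leq1$. Put
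\[
d_k=a_k+\sum_nc_k(n)f_n .
\]
For every $x\in E$ we have $|d_k(x)-b_k(x)|\leq\sup_n|h_n(x)-f_n(x)|$. Hence $(d_k)_k$ is bounded.

By thinness, some nontrivial finite combination $\sum_k\lambda_kd_k$ belongs to $H_0$. Since the $f_n$ are independent modulo $H$, this forces $\sum_k\lambda_kc_k=0$. But then $\sum_k\lambda_kb_k=\sum_k\lambda_kd_k\in H_0$, contrary to the choice of the $b_k$.
\end{proof}

\section{Barrelled spaces with no barrelled countable enlargements}

We now assemble the results of Sections 2 and 3. The construction itself takes place in ZFC, and it disposes of any $\kappa^+$ prescribed candidates for a BCE.

\begin{proposition}\label{construction}
Let $\kappa=\kappa^\omega$, and let $(E,\tau)$ be a barrelled space with $\dim E=\kappa$ and $|E'|\leq\kappa$. Let $\mathcal{M}$ be a family of at most $\kappa^+$ subspaces of $E^*$, each of dimension $\aleph_0$. Then there is a subspace $H$ with $E'\subseteq H\subseteq E^*$ such that:
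\begin{enumerate}
\item $H$ is thin over $E'$, so that $(E,\tau_H)$ is barrelled.
\item $H$ has codimension $2^\kappa$ in $E^*$.
\item $(E,\tau_H)$ has property $\sharp$.
\item No member of $\mathcal{M}$ defines a BCE of $(E,\tau_H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a basis $I$ of $E$ and functions $\varphi_\xi$ as in Lemma \ref{room}. For each $M\in\mathcal{M}$, fix a sequence $f^M=(f_n^M)_{n<\omega}$ that is a basis of $M$. We consider pairs of two types, each formed by a sequence in $E^*$ and a countable subset of $I$:
\begin{itemize}
\item[(a)] the pairs $(f,A)$ where $A\subseteq I$ is countable and $f=(f_0)$ consists of a single form vanishing on $I\setminus A$;
\item[(b)] the pairs $(f^M,\emptyset)$ with $M\in\mathcal{M}$.
\end{itemize}
There are $\kappa^\omega=\kappa$ pairs of type (a). We can therefore list all the pairs, allowing repetitions, as $(f^\xi,A_\xi)$, $\xi<\kappa^+$.

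We define an increasing chain $(H_\xi)_{\xi\leq\kappa^+}$ of subspaces of $E^*$. Put $H_0=E'$ and take unions at limit ordinals. Each successor step will add at most countably many dimensions, so that
\begin{equation}\label{eq:size}
|H_\xi|\leq\kappa\qquad\text{for every }\xi<\kappa^+.
\end{equation}
Suppose that $H_\xi$ has been defined, with $\xi<\kappa^+$. Call $\xi$ \emph{active} in either of the following cases:
\begin{itemize}
\item $(f^\xi,A_\xi)$ is of type (a);
\item $(f^\xi,A_\xi)$ is of type (b), the sequence $f^\xi$ is linearly independent modulo $H_\xi$, and $H_\xi+\la f^\xi_n\colon n<\omega\ra$ is thin over $E'$.
\end{itemize}
If $\xi$ is not active, put $H_{\xi+1}=H_\xi$. If $\xi$ is active, then by \eqref{eq:size} we may apply Proposition \ref{overwrite} to $H_\xi$, $\xi$, $A_\xi$ and $f^\xi$. This gives a sequence $(h^\xi_n)_n$, and we let $H_{\xi+1}$ be the span of $H_\xi$ and this sequence. In both cases $H_{\xi+1}$ is a $\xi$-extension of $H_\xi$.

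We check that $H=H_{\kappa^+}$ has the four properties.

\smallskip
(1) \emph{$H$ is thin over $E'$.} We prove by induction that $H_\xi$ is thin over $E'$ for all $\xi\leq\kappa^+$. This is trivial for $\xi=0$, and Lemma \ref{limit} takes care of limit ordinals. Suppose that $H_\xi$ is thin over $E'$ and that $\xi$ is active. For type (a), $H_\xi$ has codimension at most one in $H_{\xi+1}$, and Lemma \ref{thin}(3) applies. For type (b), Lemma \ref{perturb} applies. This completes the induction, and $(E,\tau_H)$ is barrelled by Lemma \ref{thin}(2).

\smallskip
(2) \emph{$H$ has codimension $2^\kappa$.} Let $V$ be the space of forms that are bounded on $I$, so that $|V|=|E^*|=2^\kappa$. The subspace $V\cap H$ is spanned by the bounded set
\[
\{h\in H\colon |h(x)|\leq1\text{ for all }x\in I\}.
\]
By (1), it lies in $E'+L$ for some finite-dimensional $L$. Hence $|V\cap H|\leq\kappa$. It follows that $V/(V\cap H)$ has cardinality $2^\kappa>\cc$, and therefore dimension $2^\kappa$.

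\smallskip
(3) \emph{$(E,\tau_H)$ has property $\sharp$.} Let $u$ be a linear form on a subspace $N$ of countable dimension. Choose a countable $A\subseteq I$ with $N\subseteq\la A\ra$, and extend $u$ to a form $f_0\in E^*$ vanishing on $I\setminus A$. The pair $((f_0),A)$ is listed at some $\xi$, and this $\xi$ is active. The form $h^\xi_0\in H$ agrees with $f_0$ on $A$, so it extends $u$.

\smallskip
(4) \emph{No $M\in\mathcal{M}$ defines a BCE.} Suppose that $M$ does. Then $M\cap H=\{0\}$, and $H+M$ is thin over $H$ by Theorem \ref{criterion}. By (1) and Lemma \ref{thin}(3), $H+M$ is thin over $E'$.

Choose $\xi$ with $f^\xi=f^M$. The sequence $f^\xi$ is independent modulo $H_\xi$, and the subspace $H_\xi+M$ of $H+M$ is thin over $E'$. Thus $\xi$ is active, and the forms $h^\xi_n$ were placed in $H$. Consider the sequence
\[
g_n=f^\xi_n-h^\xi_n\in H+M,\qquad n<\omega .
\]
It is bounded by Proposition \ref{overwrite}(2). It is linearly independent modulo $H$, since $g_n\equiv f^\xi_n$ modulo $H$. This contradicts the thinness of $H+M$ over $H$.
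\end{proof}

\begin{definition}
An infinite cardinal $\kappa$ has \emph{property \eqref{star}} if
\begin{equation}\tag{$*$}\label{star}
\kappa^\omega=\kappa\qquad\text{and}\qquad 2^\kappa=\kappa^+ .
\end{equation}
\end{definition}

For such cardinals, the list in Proposition \ref{construction} can include every candidate.

\begin{theorem}\label{main}
Let $\kappa$ have property \eqref{star}, and let $(E,\tau)$ be a barrelled space with $\dim E=\kappa$ and $|E'|\leq\kappa$. Then $E$ admits a finer barrelled topology $\tau_H$, with dual $H\neq E^*$, that has property $\sharp$ and has no barrelled countable enlargement.
\end{theorem}

\begin{proof}
The space $E^*$ has at most $(2^\kappa)^\omega=2^\kappa=\kappa^+$ subspaces of dimension $\aleph_0$. Apply Proposition \ref{construction} to the family of all of them.
\end{proof}

Spaces to which the theorem applies are easy to find, and Question \ref{Qbce} receives a negative answer.

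\begin{corollary}\label{weak}
If $\kappa$ has property \eqref{star}, there is a barrelled space $E$ of dimension $\kappa$, with $E'\neq E^*$, that has no barrelled countable enlargement. Moreover, $E$ has property $\sharp$ and carries its weak topology.
\end{corollary}

\begin{proof}
Let $(\Sigma,\tau)$ be the subspace of $\K^\kappa$ formed by the vectors of countable support. It has cardinality $\kappa^\omega=\kappa$ and dimension $\kappa$. Its dual is spanned by the coordinate forms, so it also has cardinality $\kappa$. Since $\Sigma$ is $G_\delta$-dense in $\K^\kappa$, Lemma \ref{gdelta} shows that the bounded subsets of $\Sigma'$ are finite-dimensional, and hence equicontinuous. Thus $\Sigma$ is barrelled and Theorem \ref{main} applies. As $\tau$ is a weak topology, $\tau_H=\sigma(\Sigma,H)$.
\end{proof}

\begin{corollary}[$2^{\cc}=\cc^+$]
Every infinite-dimensional separable Banach space $E$ admits a finer barrelled topology whose dual is not $E^*$ and which has no barrelled countable enlargement.
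\end{corollary}

\begin{proof}
Here $\dim E=|E'|=\cc$, and $\cc$ has property \eqref{star}.
\end{proof}

Since one cardinal with property \eqref{star} is enough, we are free to look for it among the singular cardinals, where the equality $2^\kappa=\kappa^+$ is hard to violate.

\begin{theorem}\label{sch}
Assume any one of the following:
\begin{enumerate}
\item SCH holds.
\item There is no inner model with a measurable cardinal.
\item There is a strongly compact cardinal.
\end{enumerate}
Then there are barrelled spaces $E$ of arbitrarily large dimension, with $E'\neq E^*$ and with property $\sharp$, that have no barrelled countable enlargement.
\end{theorem}

\begin{proof}
Let $\kappa$ be a strong limit cardinal of cofinality $\omega_1$. There are arbitrarily large cardinals of this kind, and they are singular. Every countable subset of $\kappa$ is bounded in $\kappa$, so $\kappa^\omega=\kappa$. Moreover, $2^{\cf\kappa}<\kappa$ and $2^\kappa=\kappa^{\cf\kappa}$. Under SCH, $\kappa$ therefore has property \eqref{star}, and Corollary \ref{weak} applies.

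Assumption (2) implies SCH, by the covering theorem of Dodd and Jensen \cite{DJ}. Under assumption (3), we use Solovay's theorem \cite{Sol} that $2^\kappa=\kappa^+$ for every singular strong limit cardinal $\kappa$ above a strongly compact cardinal.
\end{proof}

We do not know whether a counterexample to Question \ref{Qbce} exists in ZFC alone. Property \eqref{star} can fail for every cardinal: starting from large cardinals, Foreman and Woodin \cite{FW} obtained a model in which $2^\kappa>\kappa^+$ for all $\kappa$.

The equality $2^\kappa=\kappa^+$ is used only to deal with $2^\kappa$ candidates while maintaining \eqref{eq:size}. The following positive result, valid in ZFC, shows that a shorter recursion cannot succeed. Indeed, the space $H$ built in Proposition \ref{construction} satisfies $|H|^\omega\leq(\kappa^+)^\omega=\kappa^+$, so $(E,\tau_H)$ does have a BCE when $2^\kappa>\kappa^+$.

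\begin{proposition}\label{smalldual}
Let $E$ be a barrelled space and let $\kappa=\kappa^\omega\leq\dim E$. If $|E'|^\omega<2^\kappa$, then $E$ has a barrelled countable enlargement.
\end{proposition}

\begin{proof}
Take a linearly independent set $I\subseteq E$ of cardinality $\kappa$, functions $\varphi_\xi$ as in Lemma \ref{room}, and a surjection $s\colon\kappa\to\K$. Extend each $s\circ\varphi_\xi$ to a form $w_\xi\in E^*$. By Lemma \ref{gdelta}, these forms are linearly independent, and the bounded subsets of their span $W$ are finite-dimensional. Write $W=\bigoplus_{i<2^\kappa}M_i$ with $\dim M_i=\aleph_0$. At most $|E'|$ of the $M_i$ meet $E'$ nontrivially. After discarding them, $2^\kappa$ summands remain.

Suppose that none of these defines a BCE. By Theorem \ref{criterion}, for each remaining $i$ there is a bounded sequence $(a^i_k+m^i_k)_k$ with $a^i_k\in E'$ and with $(m^i_k)_k$ linearly independent in $M_i$. Since $|E'|^\omega<2^\kappa$, there are $i\neq j$ such that $a^i_k=a^j_k$ for all $k$. Then $(m^i_k-m^j_k)_k$ is a bounded, linearly independent sequence in $W$, a contradiction.
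\end{proof}

\section{Property $\sharp$, quasibarrelled enlargements and dense subspaces}

Recall that a locally convex space is quasibarrelled if every barrel that absorbs all bounded sets is a neighbourhood of zero. Property $\sharp$ reduces Question \ref{Qqce} to Question \ref{Qbce}.

\begin{theorem}\label{quasi}
Let $E$ be a barrelled space with property $\sharp$. Then $E$ is a Montel space, and every quasibarrelled countable enlargement of $E$ is barrelled.
\end{theorem}

\begin{proof}
By Lemma \ref{nobounded}, the bounded subsets of $E$ are finite-dimensional, and hence relatively compact. So $E$ is a Montel space. A countable enlargement is finer than the topology of $E$, so its bounded sets are finite-dimensional as well. Each of them lies in the absolutely convex hull of a finite set, and is therefore absorbed by every barrel. Such a topology is barrelled as soon as it is quasibarrelled.
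\end{proof}

Together with Corollary \ref{weak}, this answers Question \ref{Qqce}.

\begin{corollary}
Suppose that some cardinal has property \eqref{star}, as is the case under SCH. Then there is a Montel space $E$, with $E'\neq E^*$, that has no quasibarrelled countable enlargement.
\end{corollary}

We finish by determining the dense barrelled subspaces of our examples. The necessity in the next theorem amounts to the criterion of Saxon and S\'anchez Ruiz \cite{SS95,SS96} mentioned in the introduction, and we include a proof of it.

\begin{theorem}\label{dense}
Let $E$ be a space as in Corollary \ref{weak}. A dense subspace $D$ of $E$ is barrelled if and only if its codimension is less than $\bb$.
\end{theorem}

\begin{proof}
Since $E$ is barrelled and carries its weak topology, the bounded subsets of $E'$ are finite-dimensional. We identify $D'$ with $E'$.

Suppose that $E=D+\la Z\ra$ with $|Z|<\bb$, and let $(b_k)_k$ be a sequence in $E'$ that is pointwise bounded on $D$. There are numbers $r_k\geq1$ such that, for each $z\in Z$, $|b_k(z)|\leq r_k$ for all large $k$. Then $(b_k/r_k)_k$ is bounded on all of $E$, so it spans a finite-dimensional space. Hence the pointwise bounded subsets of $D'$ are finite-dimensional, and $D$ is barrelled.

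Suppose now that $D$ is barrelled and has codimension at least $\bb$. Take a family $U$ of $\bb$ nondecreasing functions $\omega\to\{1,2,\dots\}$ that is not eventually dominated by a single function. For $u\in U$, put $x_u(n)=u(0)u(1)\cdots u(n)$. Choose a linear map $T\colon E\to\K^\omega$ that vanishes on $D$ and has every $x_u$ in its range. Let $f_n$ be the $n$-th coordinate of $T$, and let $M=\la f_n\colon n<\omega\ra$.

We claim that $\bigl(\sum_nc_k(n)f_n\bigr)_k$ is unbounded whenever $(c_k)_k$ is linearly independent in $\K^{(\omega)}$. Let $n_k$ be the largest element of the support of $c_k$. Passing to a subsequence, we may assume that $1\leq n_0<n_1<\cdots$. Put
\[
q_k=\frac{k+\|c_k\|_1}{|c_k(n_k)|}.
\]
Some $u\in U$ satisfies $u(n_k)\geq q_k$ for infinitely many $k$. Otherwise, the function equal to $\lceil q_k\rceil$ on $(n_{k-1},n_k]$ would eventually dominate every member of $U$. For this $u$ and these $k$,
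\[
\Bigl|\sum_nc_k(n)x_u(n)\Bigr|\geq x_u(n_k-1)\bigl(|c_k(n_k)|\,u(n_k)-\|c_k\|_1\bigr)\geq k .
\]
This proves the claim.

By the claim, the map $c\mapsto\sum_nc(n)f_n$ has finite-dimensional kernel, so $\dim M=\aleph_0$. The claim also shows that the bounded subsets of $M$ are finite-dimensional. Moreover, $M\cap E'=\{0\}$ because $D$ is dense.

Let $(a_k+m_k)_k$ be a bounded sequence with $a_k\in E'$ and $m_k\in M$. Then $(a_k)_k$ is pointwise bounded on $D$. It is therefore equicontinuous on $D$ and, by density, on $E$. Hence $(m_k)_k$ is bounded and spans a finite-dimensional space. Thus $E'+M$ is thin over $E'$, and $E$ has a BCE by Theorem \ref{criterion}. This contradicts the choice of $E$.
\end{proof}

For the following space, the theorem of Saxon, Levin and Valdivia thus accounts for all dense barrelled subspaces.

\begin{corollary}[$2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$]
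There is a barrelled space $E$ of dimension $\aleph_1$, with $E'\neq E^*$, in which every dense barrelled subspace has countable codimension.
\end{corollary}

\begin{proof}
Here $\aleph_1$ has property \eqref{star} and $\bb=\aleph_1$. Apply Corollary \ref{weak} and Theorem \ref{dense}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CvM} W. W. Comfort and J. van Mill, \emph{Extremal pseudocompact Abelian groups are compact metrizable}, Proc. Amer. Math. Soc. \textbf{135} (2007), 4039--4044.

\bibitem{DJ} A. J. Dodd and R. B. Jensen, \emph{The covering lemma for $K$}, Ann. Math. Logic \textbf{22} (1982), 1--30.

\bibitem{EK} R. Engelking and M. Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. \textbf{57} (1965), 275--285.

\bibitem{FW} M. Foreman and W. H. Woodin, \emph{The generalized continuum hypothesis can fail everywhere}, Ann. of Math. (2) \textbf{133} (1991), 1--35.

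\bibitem{GM} J. Galindo and S. Macario, \emph{Pseudocompact group topologies with no infinite compact subsets}, J. Pure Appl. Algebra \textbf{215} (2011), 655--663; arXiv:0812.5033.

\bibitem{HM} S. Hern\'andez and S. Macario, \emph{Dual properties in totally bounded Abelian groups}, Arch. Math. (Basel) \textbf{80} (2003), 271--283.

\bibitem{PB} P. P\'erez Carreras and J. Bonet, \emph{Barrelled locally convex spaces}, North-Holland Mathematics Studies, vol. 131, North-Holland, Amsterdam, 1987.

\bibitem{RTY} W. J. Robertson, I. Tweddle and F. E. Yeomans, \emph{On the stability of barrelled topologies, III}, Bull. Austral. Math. Soc. \textbf{22} (1980), 99--112.

\bibitem{RY} W. J. Robertson and F. E. Yeomans, \emph{On the stability of barrelled topologies, I}, Bull. Austral. Math. Soc. \textbf{20} (1979), 385--395.

\bibitem{Sax} S. A. Saxon, \emph{Metrizable barrelled countable enlargements}, Bull. London Math. Soc. \textbf{31} (1999), 711--718.

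\bibitem{SL} S. A. Saxon and M. Levin, \emph{Every countable-codimensional subspace of a barrelled space is barrelled}, Proc. Amer. Math. Soc. \textbf{29} (1971), 91--96.

\bibitem{SR} S. A. Saxon and W. J. Robertson, \emph{Dense barrelled subspaces of uncountable codimension}, Proc. Amer. Math. Soc. \textbf{107} (1989), 1021--1029.

\bibitem{SS95} S. A. Saxon and L. M. S\'anchez Ruiz, \emph{Optimal cardinals for metrizable barrelled spaces}, J. London Math. Soc. (2) \textbf{51} (1995), 137--147.

\bibitem{SS96} S. A. Saxon and L. M. S\'anchez Ruiz, \emph{Barrelled countable enlargements and the bounding cardinal}, J. London Math. Soc. (2) \textbf{53} (1996), 158--166.

\bibitem{Sol} R. M. Solovay, \emph{Strongly compact cardinals and the GCH}, Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math., vol. 25, Amer. Math. Soc., Providence, RI, 1974, 365--372.

\bibitem{TS} I. Tweddle and S. A. Saxon, \emph{Bornological countable enlargements}, Proc. Edinb. Math. Soc. (2) \textbf{46} (2003), 35--44.

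\bibitem{TY} I. Tweddle and F. E. Yeomans, \emph{On the stability of barrelled topologies, II}, Glasgow Math. J. \textbf{21} (1980), 91--95.

\bibitem{Val} M. Valdivia, \emph{Absolutely convex sets in barrelled spaces}, Ann. Inst. Fourier (Grenoble) \textbf{21} (1971), no. 2, 3--13.

\end{thebibliography}

\end{document}
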